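\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The classical universal inequalities on lattices]{The classical universal inequalities for Dirichlet Laplace eigenvalues on integer lattices: dimensions and best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the Euclidean inequalities of Payne-P\'olya-Weinberger, Hile-Protter and Yang hold, unchanged, for the Dirichlet eigenvalues of all finite subsets of $\Z^n$. The best constant in Yang's first inequality is $\max\{\frac4n,\frac{2n+1}{2n-1}\}$, so that it holds unchanged exactly for $n\le2$. Yang's second inequality and the Hile-Protter inequality hold exactly for $n\le4$. The Payne-P\'olya-Weinberger inequality, the subject of a question of Chung and Oden, holds for $n\le18$ and fails for $n\ge24$, and its best constant is $(2n)^{-1/2}+O(1/n)$.
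\end{abstract}
\maketitle

\section{Introduction}

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of the Laplacian on a bounded domain in $\R^n$, and write
$$\Lambda_k:=\frac1k\sum_{i=1}^k\lambda_i .$$
Four classical inequalities bound $\lambda_{k+1}$ by the preceding eigenvalues, with no reference to the domain. The first is due to Payne, P\'olya and Weinberger \cite{PPW} in the plane and to Thompson \cite{Tho} in general:
\begin{equation}\label{PPW}\tag{PPW}
\lambda_{k+1}-\lambda_k\le\frac4n\Lambda_k .
\end{equation}
Hile and Protter \cite{HP} strengthened it to
\begin{equation}\label{HP}\tag{HP}
\sum_{i=1}^k\frac{\lambda_i}{\lambda_{k+1}-\lambda_i}\ge\frac{nk}4,
\end{equation}
and Yang \cite{Yang,CY} obtained
\begin{gather}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i,\label{Y1}\tag{Yang-1}\\
\lambda_{k+1}\le\Big(1+\frac4n\Big)\Lambda_k.\label{Y2}\tag{Yang-2}
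\end{gather}
One has \eqref{Y1} $\Rightarrow$ \eqref{Y2} $\Rightarrow$ \eqref{HP} $\Rightarrow$ \eqref{PPW}; see the survey \cite{Ash}.

This paper is about the same inequalities on the integer lattice. Let $\Omega\subset\Z^n$ be a finite set with $N\ge2$ points, not necessarily connected, and let $A$ be the adjacency matrix of the subgraph induced on $\Omega$. The normalized Dirichlet Laplacian on $\Omega$ is given by $-\Delta_\Omega=I-\frac1{2n}A$. From now on
$$0<\lambda_1\le\lambda_2\le\cdots\le\lambda_N<2$$
are the eigenvalues of $-\Delta_\Omega$, and $\Lambda_k$ is the mean of the first $k$ of them.

Chung and Oden \cite[p.~268]{CO} asked for a discrete version of \eqref{PPW}. Hua, Lin and Su \cite{HLS} gave a partial answer by proving analogues of all four inequalities with additional weights $1-\lambda_i$, in particular
\begin{gather}
\lambda_{k+1}-\lambda_k\le\frac4n\,\frac{\Lambda_k}{1-\Lambda_k},\label{eq:HLS1}\\
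\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2(1-\lambda_i)\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i.\label{eq:HLS2}
\end{gather}
Hua and Yadin \cite{HY} treated other Cayley graphs, and observed that \eqref{eq:HLS2} gives the unweighted inequality \eqref{Y1} with $\frac4n+2$ in place of $\frac4n$. Liu \cite{Liu} extended the weighted inequalities to Schr\"odinger operators on $\Z^n$. To our knowledge these are the best bounds available for the Laplacian on $\Z^n$.

We show that the weights can be removed in low dimensions, at no cost in the constants, and that this is impossible in high dimensions. We begin with the question of Chung and Oden.

\begin{thm}[Payne-P\'olya-Weinberger inequality]\label{thm:PPW}
Let $\Omega\subset\Z^n$ be finite and $1\le k\le N-1$.
\begin{enumerate}
\item[(i)] If $n\le18$, or if $\Lambda_k<\frac9{16}$, then \eqref{PPW} holds.
\item[(ii)] In every dimension, with the convention $1/0=\infty$,
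$$\lambda_{k+1}-\lambda_k\le\min\Big\{\frac1{n(1-\Lambda_k)},\ \frac{\sqrt{2n+7}}{2n}\Big\}.$$
\item[(iii)] If $n\ge24$, then \eqref{PPW} fails for $k=1$ and the star $\Omega=\{0,\pm e_1,\dots,\pm e_n\}$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) together improve \eqref{eq:HLS1} for all $n$ and $k$. By (ii), consecutive adjacency eigenvalues of an induced subgraph of $\Z^n$ differ by at most $\sqrt{2n+7}$, while the star has a gap of $\sqrt{2n}$. We have not been able to decide \eqref{PPW} in the five dimensions $19\le n\le23$, where we expect it to be true. In high dimensions the best constant has order $n^{-1/2}$ instead of $n^{-1}$.

\begin{coro}\label{coro:Pn}
Let $P_n$ be the least constant such that $\lambda_{k+1}-\lambda_k\le P_n\Lambda_k$ for all finite $\Omega\subset\Z^n$ and all $k$. For $n\ge5$,
$$\frac1{\sqrt{2n}-1}\le P_n\le\frac{2n+7}{2n(\sqrt{2n+7}-2)}.$$
In particular $P_n=(2n)^{-1/2}+O(1/n)$.
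\end{coro}

For the other three inequalities we find the exact range of dimensions, and the best constant in each dimension where the Euclidean one fails. Set
$$C_n:=\max\Big\{\frac4n,\frac{2n+1}{2n-1}\Big\},\qquad D_n:=\max\Big\{\frac4n,1\Big\}.$$

\begin{thm}[Hile-Protter inequality]\label{thm:HP}
Let $\Omega\subset\Z^n$ be finite and $1\le k\le N-1$. Then
$$\sum_{i=1}^k\frac{\lambda_i}{\lambda_{k+1}-\lambda_i}\ge\frac k{D_n},$$
the sum being infinite if $\lambda_{k+1}=\lambda_k$. The constant is best possible for $n\ge4$. Thus \eqref{HP} holds on $\Z^n$ if and only if $n\le4$.
\end{thm}

\begin{thm}[Yang's first inequality]\label{thm:Y1}
Let $\Omega\subset\Z^n$ be finite and $1\le k\le N-1$. Then
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le C_n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .$$
The constant is best possible for every $n\ge1$. Thus \eqref{Y1} holds on $\Z^n$ if and only if $n\le2$.
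\end{thm}

\begin{thm}[Yang's second inequality]\label{thm:Y2}
Let $\Omega\subset\Z^n$ be finite and $1\le k\le N-1$. Then
$$\lambda_{k+1}\le(1+D_n)\Lambda_k .$$
The constant is best possible for $n\ge4$. Thus \eqref{Y2} holds on $\Z^n$ if and only if $n\le4$.
\end{thm}

The ratio bound of \cite{HLS} assumes $\lambda_k<1$ and degenerates as $\lambda_k\to1$. The following one needs no assumption, and for $n\le2$ it coincides with the Euclidean bound of Cheng and Yang \cite{CY}.

\begin{coro}\label{coro:ratio}
Let $\Omega\subset\Z^n$ be finite and $1\le k\le N-1$. Then
$$\lambda_{k+1}\le(1+C_n)\,k^{C_n/2}\lambda_1 .$$
\end{coro}

We use the sum rule method of Harrell and Stubbe \cite{HS97,HS11}, with two ingredients suited to the lattice. First, we pair the coordinate function with an antisymmetric operator. Such pairings go back to Hook \cite{Hook}, see also \cite{AH}. The new point is to take a seven-point difference operator, chosen so that the weight $1-\lambda_i$ disappears at low energies. Second, in the middle of the spectrum we replace coordinate functions by indicator functions of half-spaces. These satisfy an exact identity which is cubic in the eigenvalue differences.

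Section~\ref{s:pre} contains notation and elementary estimates. The four theorems are proved in Section~\ref{s:proof}. In Section~\ref{s:app} we prove the corollaries, and we also sharpen the weighted inequality \eqref{eq:HLS2} in all dimensions.

\section{Preliminaries}\label{s:pre}

Let $E$ be the edge set of the subgraph induced on $\Omega$, and let $\deg x\le2n$ be the degree of $x$ in this subgraph. Put
$$\mu_i:=1-\lambda_i,\qquad\nu_i:=2n\mu_i,$$
so that $\nu_1\ge\cdots\ge\nu_N$ are the eigenvalues of $A$. Fix real eigenvectors $u_1,\dots,u_N$, orthonormal for the counting measure. For a matrix $M$ write $M_{ij}:=\langle u_i,Mu_j\rangle$. A real function $F$ on $\Omega$ is identified with multiplication by $F$. Since $\nu_i\|Fu_i\|^2=\langle F^2u_i,Au_i\rangle$, we have the sum rule
\begin{equation}\label{eq:sum}
\begin{split}
\sum_j(\nu_i-\nu_j)F_{ij}^2&=\nu_i\|Fu_i\|^2-\langle Fu_i,AFu_i\rangle\\
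&=\sum_{\{x,y\}\in E}u_i(x)u_i(y)\big(F(x)-F(y)\big)^2 .
\end{split}
\end{equation}

The sign $J(x):=(-1)^{x_1+\cdots+x_n}$ satisfies $JAJ=-A$. Hence the spectrum is symmetric:
\begin{equation}\label{eq:sym}
\mu_{N+1-i}=-\mu_i,\qquad1\le i\le N .
\end{equation}

Integrals over the torus $[-\pi,\pi]^n$ are taken with respect to normalized Lebesgue measure. Set $\widehat u_i(\theta):=\sum_{x\in\Omega}u_i(x)e^{-\sqrt{-1}\,x\cdot\theta}$ and
$$\langle\varphi\rangle_i:=\int\varphi\,|\widehat u_i|^2,\qquad p(\theta):=\frac1n\sum_{\alpha=1}^n\cos\theta_\alpha .$$
Then $\langle1\rangle_i=1$, $\langle p\rangle_i=\mu_i$ and $\sum_i|\widehat u_i|^2\equiv N$. The second estimate below uses the argument of Li and Yau \cite{LY}; see \cite{BL} for its lattice version.

\begin{lemma}\label{lem:trace}
Let $\kappa_2=\frac37$, $\kappa_3=\frac8{21}$, and $\kappa_n=\frac13$ for $n\ge4$. Then, for $n\ge2$,
$$\sum_{i=1}^N\mu_i^2\le\frac N{2n},\qquad\sum_{i=1}^N|\mu_i|\le\kappa_nN .$$
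Moreover, $1-\Lambda_k\le\kappa_n$ whenever $k\ge N/2$.
\end{lemma}

\begin{proof}
The first bound follows from $\operatorname{tr}A^2=\sum_x\deg x$. Next,
$$\sum_i|\mu_i|\le\sum_i\langle|p|\rangle_i=N\int|p| .$$
For $n=2$ we have $p=\cos\frac{\theta_1+\theta_2}2\cos\frac{\theta_1-\theta_2}2$, so $\int|p|=4/\pi^2<\frac37$. In general $\int p^2=\frac1{2n}$ and $\int p^4=\frac{3(2n-1)}{8n^3}$. For $0\le x\le1$,
$$5+54x^2-27x^4-32x=(1-x)(3x-1)^2(3x+5)\ge0 .$$
This gives $\int|p|\le\frac{97}{256}<\frac8{21}$ for $n=3$, and $\int|p|\le\frac{5449}{16384}<\frac13$ for $n=4$. For $n\ge5$ use $\int|p|\le(2n)^{-1/2}<\frac13$. Finally, $k(1-\Lambda_k)\le\frac12\sum_i|\mu_i|$ by \eqref{eq:sym}.
\end{proof}

The next lemma provides the symbol of our difference operator.

\begin{lemma}\label{lem:K}
For $\vartheta\in\R$ let $\ell:=1-\cos\vartheta$ and $K(\vartheta):=(1+\frac\ell6+\frac{\ell^2}{15})\sin\vartheta$. Then
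$$2K'-\cos\vartheta=1-\frac25\ell^3,\qquad2K^2+\frac9{10}\ell^3\le4\ell .$$
\end{lemma}

\begin{proof}
From $\ell'=\sin\vartheta$ and $\sin^2\vartheta=\ell(2-\ell)$ we get $K'=1-\frac\ell2-\frac{\ell^3}5$ and
$$4\ell-2K^2-\frac9{10}\ell^3=\frac{\ell^2}{450}\big(300-395\ell+105\ell^2+12\ell^3+4\ell^4\big).$$
Bound the convex function $12\ell^3+4\ell^4$, $\ell\ge0$, from below by its tangent at $\frac43$. With $y=\ell-\frac43$, the bracket is then at least $\frac{88}{81}-\frac{353}{27}y+105y^2\ge1-14|y|+105y^2>0$.
\end{proof}

For $z>0$ and $C>0$ we write
$$t_i:=(z-\lambda_i)_+,\qquad R_0(z):=\sharp\{i:\lambda_i<z\},\qquad R_m(z):=\sum_it_i^m\quad(m\ge1),$$
$$Y_C(z):=\sum_it_i(t_i-C\lambda_i)=(1+C)R_2(z)-CzR_1(z).$$
The inequality in Theorem~\ref{thm:Y1} says that $Y_{C_n}(\lambda_{k+1})\le0$. The following observation is due to Harrell and Hermi \cite{HH}.

\begin{lemma}\label{lem:Riesz}
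Let $\rho=\frac C{1+C}$. If $Y_C(z)\le0$, then $R_2(z)\le\rho zR_1(z)$ and $R_1(z)\le\rho zR_0(z)$. If $Y_C\le0$ on $(0,z_1]$, then $z^{-2-2/C}R_2(z)$ is nondecreasing there.
\end{lemma}

\begin{proof}
The first inequality restates the hypothesis, and the second follows from $R_1^2\le R_0R_2$. For the last claim use $R_2'=2R_1\ge\frac2{\rho z}R_2$.
\end{proof}

\begin{defn}
Two nonnegative sequences $(f_i)_{i=1}^N$, $(h_i)_{i=1}^N$ form an \emph{admissible pair} if
$$0\le f_i-f_j\le(h_i+h_j)(\lambda_j-\lambda_i)\qquad\text{for all }i<j .$$
\end{defn}

Increasing the $h_i$ preserves admissibility. We use three admissible pairs; in (b) and (c) both sequences vanish for $i>k$.
\begin{enumerate}
\item[(a)] $f_i=t_i^2$ and $h_i=t_i$.
\item[(b)] $f_i=g$ and $h_i=1$ for $i\le k$, where $0\le g\le\lambda_{k+1}-\lambda_k$.
\item[(c)] $f_i=g\mu_i$ and $h_i=\mu_i$ for $i\le k$, where $k\le N/2$ and $g=\lambda_{k+1}-\lambda_k$.
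\end{enumerate}
For (c), note that \eqref{eq:sym} gives $\mu_{k+1}\ge-\mu_k$, so $g\le2\mu_k\le\mu_i+\mu_j$ for $i,j\le k$.

\section{Proof of main results}\label{s:proof}

We first prove three propositions. The first one serves the bottom of the spectrum.

\begin{prop}\label{prop:K}
Let $(f,h)$ be admissible. For every real odd trigonometric polynomial $K$ and every $1\le\alpha\le n$,
\begin{equation}\label{eq:K}
n\sum_if_i\,\langle2K'(\theta_\alpha)-\cos\theta_\alpha\rangle_i\le2\sum_ih_i\,\langle K(\theta_\alpha)^2\rangle_i .
\end{equation}
Moreover, if $0<d\le n$ and $d\,f_i\le\frac94h_i$ for all $i$, then
\begin{equation}\label{eq:low}
d\sum_if_i\le4\sum_ih_i\lambda_i .
\end{equation}
\end{prop}

\begin{proof}
Write $K(\vartheta)=\sum_{r\in\Z}b_r\sin r\vartheta$ with $b_{-r}=-b_r$. Let $X$ be the coordinate function $x_\alpha$. Define an antisymmetric matrix $B$ on $\Omega$ by $B(x,y)=b_r$ if $x-y=re_\alpha$, and $B(x,y)=0$ otherwise. Then $B$ and $XB-BX$ are the compressions to $\Omega$ of the convolution operators with symbols $-\sqrt{-1}K(\theta_\alpha)$ and $K'(\theta_\alpha)$. Therefore
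$$\sum_jB_{ji}^2\le\langle K(\theta_\alpha)^2\rangle_i,\qquad2\sum_jX_{ij}B_{ji}=\langle K'(\theta_\alpha)\rangle_i .$$
By \eqref{eq:sum} we also have $2n\sum_j(\lambda_j-\lambda_i)X_{ij}^2=\langle\cos\theta_\alpha\rangle_i$.

Admissibility gives $(f_i-f_j)^2\le(f_i-f_j)(\lambda_j-\lambda_i)(h_i+h_j)$, whence
$$2(f_i-f_j)X_{ij}B_{ji}\le n(f_i-f_j)(\lambda_j-\lambda_i)X_{ij}^2+\frac{h_i+h_j}nB_{ji}^2 .$$
Summing over $i,j$ and using $X_{ij}=X_{ji}$, $B_{ij}=-B_{ji}$, we obtain
$$2\sum_if_i\langle K'(\theta_\alpha)\rangle_i\le\sum_if_i\langle\cos\theta_\alpha\rangle_i+\frac2n\sum_ih_i\langle K(\theta_\alpha)^2\rangle_i,$$
which is \eqref{eq:K}.

The right side of \eqref{eq:K} is nonnegative, so the factor $n$ may be replaced by $d$. Take $K$ from Lemma~\ref{lem:K} and put $\ell_\alpha=1-\cos\theta_\alpha$. Since $\frac25d\,f_i\le\frac9{10}h_i$,
$$d\sum_if_i\le\sum_ih_i\Big\langle2K(\theta_\alpha)^2+\frac9{10}\ell_\alpha^3\Big\rangle_i\le4\sum_ih_i\langle\ell_\alpha\rangle_i .$$
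Averaging over $\alpha$ gives \eqref{eq:low}.
\end{proof}

Applied to pair (a), with $h_i$ increased as needed, \eqref{eq:low} yields
\begin{equation}\label{eq:lowY}
d\sum_it_i^2\le4\sum_i\lambda_i\max\Big\{t_i,\frac49d\,t_i^2\Big\},\qquad0<d\le n,\ z>0 .
\end{equation}

We turn to half-spaces. A \emph{cut} is a pair $c=(\alpha,r)$ with $1\le\alpha\le n$ and $r\in\Z$. Let $E_c\subset E$ be the set of edges joining $\{x_\alpha=r\}$ to $\{x_\alpha=r+1\}$. Each $E_c$ is a matching, and these sets partition $E$. Define three indicator functions on $\Omega$:
$$G_c:=\mathbf 1_{\{x_\alpha>r\}},\qquad\sigma_c:=\mathbf 1_{\{r\le x_\alpha\le r+1\}},\qquad\chi_c:=\mathbf 1_{\{\text{endpoints of edges of }E_c\}} .$$
They satisfy
\begin{equation}\label{eq:cuts}
\chi_c\le\sigma_c=G_{(\alpha,r-1)}-G_{(\alpha,r+1)},\qquad\sum_c\chi_c=\deg,\qquad\sum_c\sigma_c=2n .
\end{equation}
All sums over cuts below have finitely many nonzero terms.

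Let $M_c:=AG_c-G_cA$, so that $(M_c)_{ij}=(\nu_i-\nu_j)(G_c)_{ij}$. If $\{x,x'\}\in E_c$, then $(M_cu)(x)=\pm u(x')$, with sign $+$ for $x_\alpha=r$ and $-$ for $x_\alpha=r+1$. At all other vertices $M_cu$ vanishes. In particular $\|M_cu\|=\|\chi_cu\|$. Put
$$\delta_i:=\frac1{2n}\sum_x\deg(x)\,u_i(x)^2\in[0,1].$$

\begin{prop}\label{prop:cut}
If $(f,h)$ is admissible, then $n\sum_if_i\mu_i\le\sum_ih_i\delta_i$.
\end{prop}

\begin{proof}
By \eqref{eq:sum} and \eqref{eq:cuts},
$$\sum_{c,j}(\nu_i-\nu_j)(G_c)_{ij}^2=\frac{\nu_i}2=n\mu_i,\qquad\sum_{c,j}(\nu_i-\nu_j)^2(G_c)_{ij}^2=\sum_c\|M_cu_i\|^2=2n\delta_i .$$
Symmetrizing in $i,j$, we get
\begin{align*}
n\sum_if_i\mu_i&=\frac12\sum_{c,i,j}(f_i-f_j)(\nu_i-\nu_j)(G_c)_{ij}^2\\
&\le\frac1{4n}\sum_{c,i,j}(h_i+h_j)(\nu_i-\nu_j)^2(G_c)_{ij}^2=\sum_ih_i\delta_i .\qedhere
\end{align*}
\end{proof}

The third proposition is the main step towards Theorem~\ref{thm:PPW}.

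\begin{prop}\label{prop:gap}
Let $k\le N/2$ and $\gamma:=\nu_k-\nu_{k+1}>0$. Then $\nu_k>0$, and with $\delta:=\sum_{i\le k}\nu_i\delta_i\big/\sum_{i\le k}\nu_i\in[0,1]$ we have
$$\gamma^2\le8n\delta(1-\delta)+4\delta+4 .$$
\end{prop}

\begin{proof}
We have $\nu_k\ge\gamma/2$ by \eqref{eq:sym}. Let $w(x,y):=\sum_{i\le k}u_i(x)u_i(y)$. For functions $F$ on $\Omega$ consider the quadratic forms
\begin{align*}
\cE(F)&:=\sum_{i\le k<j}(\nu_i-\nu_j)F_{ij}^2=\sum_{\{x,y\}\in E}w(x,y)\big(F(x)-F(y)\big)^2,\\
\cN(F)&:=\sum_{i\le k<j}F_{ij}^2=\frac12\sum_{x,y\in\Omega}w(x,y)^2\big(F(x)-F(y)\big)^2 .
\end{align*}
The formula for $\cE$ is \eqref{eq:sum} summed over $i\le k$, since the terms with $i,j\le k$ cancel. The formula for $\cN$ follows from $\sum_yw(x,y)^2=w(x,x)$. Note that $w$ may be negative on some edges. The form $\cR:=\cE-\gamma\cN$ satisfies $0\le\cR\le\cE$. We use the same letters for the associated bilinear forms.

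Put $W:=\sum_{\{x,y\}\in E}w(x,y)=\frac12\sum_{i\le k}\nu_i>0$. Along each edge exactly one $G_c$ and exactly two $\sigma_c$ change their value, so
$$\sum_c\cE(G_c)=W,\qquad\sum_c\cE(\sigma_c)=2W .$$
We will prove three inequalities between
$$a:=\frac1W\sum_c\cE(\chi_c)\ge0,\qquad b:=\frac1W\sum_c\cE(\chi_c,\sigma_c),\qquad\varepsilon:=\frac1W\sum_c\cR(\sigma_c)\ge0 .$$

\emph{Step 1: a cubic identity.} An edge with both endpoints in the support of $\chi_c$ either belongs to $E_c$ or lies in one of the two layers of $c$. The matching $E_c$ permutes the edges of the second kind. Hence
$$\langle M_cu,AM_cu\rangle=\langle\chi_cu,A\chi_cu\rangle-4\sum_{\{x,y\}\in E_c}u(x)u(y).$$
Insert this and $\|M_cu\|=\|\chi_cu\|$ into
$$\sum_j(\nu_i-\nu_j)^3(G_c)_{ij}^2=\nu_i\|M_cu_i\|^2-\langle M_cu_i,AM_cu_i\rangle,$$
and sum over $i\le k$. The terms with $i,j\le k$ cancel again, and we obtain
\begin{equation}\label{eq:cubic}
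\sum_{i\le k<j}(\nu_i-\nu_j)^3(G_c)_{ij}^2=\cE(\chi_c)+4\cE(G_c).
\end{equation}
Since $x^3\ge\gamma^2x+2\gamma^2(x-\gamma)$ for $x\ge0$, the left side is at least $\gamma^2\cE(G_c)+2\gamma^2\cR(G_c)$. By \eqref{eq:cuts}, $\sum_c\cR(\sigma_c)\le4\sum_c\cR(G_c)$. Summing \eqref{eq:cubic} over $c$ therefore gives
\begin{equation}\label{eq:s1}
\gamma^2\Big(1+\frac\varepsilon2\Big)\le a+4 .
\end{equation}

\emph{Step 2: bipartiteness.} Let $\omega(x):=\sum_{y:\{x,y\}\in E}w(x,y)=\sum_{i\le k}\nu_iu_i(x)^2$. Then $\sum_x\omega(x)=2W$ and $\sum_x\omega(x)\deg x=4nW\delta$. As $J$ changes sign along every edge,
$$\cE(F)\le\cE(F)+\cE(JF)=2\sum_x\omega(x)F(x)^2 .$$
Take $F=\chi_c-\delta\sigma_c$ and sum over $c$. By \eqref{eq:cuts} we have $\sum_c(\chi_c-\delta\sigma_c)^2=(1-2\delta)\deg+2n\delta^2$, so
\begin{equation}\label{eq:s2}
a-2\delta b+2\delta^2\le8n\delta(1-\delta).
\end{equation}

\emph{Step 3: the mixed term.} The weights $w(x,y)^2$ in $\cN$ are nonnegative, and $\chi_c,\sigma_c$ take values in $\{0,1\}$. Thus $\cN(\chi_c,\sigma_c)\le\cN(\sigma_c)$. With the Cauchy-Schwarz inequality for $\cR$, this gives
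$$\cE(\chi_c,\sigma_c)=\gamma\cN(\chi_c,\sigma_c)+\cR(\chi_c,\sigma_c)\le\cE(\sigma_c)-\cR(\sigma_c)+\sqrt{\cE(\chi_c)\cR(\sigma_c)} .$$
Summing over $c$,
\begin{equation}\label{eq:s3}
b\le2-\varepsilon+\sqrt{a\varepsilon} .
\end{equation}

To conclude, put $\tau=1+\varepsilon/2$ and note that $2\delta\sqrt{a\varepsilon}\le\frac\varepsilon{2\tau}a+2\tau\delta^2$ and $1-\frac\varepsilon{2\tau}=\frac1\tau$. Then \eqref{eq:s2} and \eqref{eq:s3} yield
$$\frac a\tau\le8n\delta(1-\delta)+4\delta-\varepsilon\delta(2-\delta)\le8n\delta(1-\delta)+4\delta .$$
By \eqref{eq:s1}, $\gamma^2\le a/\tau+4$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PPW}]
Let $g:=\lambda_{k+1}-\lambda_k$. We may assume $g>0$.

(ii) Proposition~\ref{prop:cut} for pair (b) gives $ng(1-\Lambda_k)\le1$. By \eqref{eq:sym}, the gaps with indices $k$ and $N-k$ are equal. So for the second bound we may assume $k\le N/2$. Maximizing over $\delta$ in Proposition~\ref{prop:gap}, we get
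$$(2ng)^2\le2n+6+\frac1{2n}\le2n+7 .$$

(i) Suppose that $ng>4\Lambda_k$. If $\Lambda_k<\frac9{16}$, choose $g'\le g$ with $4\Lambda_k<ng'\le\frac94$. Then \eqref{eq:low}, for $d=n$ and pair (b) with $g'$, gives $ng'\le4\Lambda_k$. This is a contradiction.

Now let $n\le18$. Since $\Lambda_k$ is nondecreasing in $k$, the symmetry of the gaps again allows us to assume $k\le N/2$. By what we have just shown, $\Lambda_k>\frac12$. Let $\gamma=2ng$ and $\delta$ be as in Proposition~\ref{prop:gap}. Proposition~\ref{prop:cut} for pair (c) gives $ng\sum_{i\le k}\mu_i^2\le\delta\sum_{i\le k}\mu_i$. By the Cauchy-Schwarz inequality,
$$\delta\ge ng(1-\Lambda_k)\ge4\Lambda_k(1-\Lambda_k)=1-(2\Lambda_k-1)^2 .$$
Thus $\eta:=\sqrt{1-\delta}\le2\Lambda_k-1$, and $\gamma>8\Lambda_k\ge4(1+\eta)$. Proposition~\ref{prop:gap} now implies
$$16(1+\eta)^2<144\eta^2(1-\eta^2)+8-4\eta^2,$$
that is, $36\eta^4-31\eta^2+8\eta+2<0$. This is impossible for $\eta\ge0$, because
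$$36\eta^4-31\eta^2+8\eta+2=\Big(\eta-\frac7{12}\Big)^2\Big(36\eta^2+42\eta+\frac{23}4\Big)+\frac5{12}\eta+\frac{25}{576} .$$

(iii) The adjacency eigenvalues of the star are $\pm\sqrt{2n}$ and $0$, the last with multiplicity $2n-1$. Hence
\begin{equation}\label{eq:star}
\frac{\lambda_2-\lambda_1}{\lambda_1}=\frac1{\sqrt{2n}-1} .
\end{equation}
This exceeds $\frac4n$ exactly when $(n+4)^2>32n$, that is, when $n\ge24$.
\end{proof}

We next prove Yang's first inequality, in a form that allows any $z$ in place of $\lambda_{k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:Y1}]
Write $C=C_n$, so that $C_1=4$, $C_2=2$, and $C_n=\frac{2n+1}{2n-1}$ for $n\ge3$. We show that
\begin{equation}\label{eq:allz}
Y_C(z)\le0\qquad\text{for all }0<z\le2 .
\end{equation}
Put $\zeta:=z-1$, so that $t_i=(\zeta+\mu_i)_+$.

\emph{Case 1: $n=1$, or $n=2$ and $z\le1$.} Here $nt_i\le2$, and \eqref{eq:lowY} with $d=n$ is the claim.

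\emph{Case 2: $n\ge3$ and $z\le1$.} If $t_i>0$, then $\lambda_i\le1-t_i$. Also $(1-t)(\frac49d\,t-1)\le(\frac23\sqrt d-1)^2t$ for $t\ge0$. Hence \eqref{eq:lowY} gives
$$\phi(d)\sum_it_i^2\le4\sum_it_i\lambda_i,\qquad\phi(d):=d-4\Big(\frac23\sqrt d-1\Big)^2=\frac{16}3\sqrt d-\frac79d-4 .$$
One checks that $\phi(3)>\frac{20}7$, $\phi(4)=\frac{32}9$ and $\phi(5)>4$. So for $z\le1$,
\begin{equation}\label{eq:case2}
Y_{7/5}(z)\le0\ \ (n\ge3),\qquad Y_{9/8}(z)\le0\ \ (n\ge4),\qquad Y_1(z)\le0\ \ (n\ge5).
\end{equation}
This suffices, as $C_3=\frac75$, $C_4=\frac97$ and $C_n>1$.

\emph{Case 3: $n\ge3$ and $1\le z\le C$.} We may assume $R_1>0$. Let $m:=R_2/R_1$ and $\rho:=\frac C{1+C}=\frac{2n+1}{4n}$. We must show that $m\le\rho z$. Proposition~\ref{prop:cut} for pair (a) gives $n(R_3-\zeta R_2)\le R_1$. Since $R_1R_3\ge R_2^2$, it follows that
$$m(m-\zeta)\le\frac1n .$$
On the other hand, $\rho z(\rho z-\zeta)$ is concave in $z$ and equals $\rho^2$ at both $z=1$ and $z=C$. For $n\ge3$ we have $\rho^2\ge\frac1n$. Thus $\rho z(\rho z-\zeta)\ge\frac1n$, and $m\le\rho z$.

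\emph{Case 4: $n\ge3$ and $z\ge C$, or $n=2$ and $z\ge\frac32$.} If $\lambda_i>z$, then $(z-\lambda_i)(z-\lambda_i-C\lambda_i)>0$. Adding these terms, and using $\sum_i\mu_i=0$ and Lemma~\ref{lem:trace}, we get
$$Y_C(z)\le\sum_{i=1}^N(\zeta+\mu_i)\big(\zeta-C+(1+C)\mu_i\big)\le N\Big(\zeta^2-C\zeta+\frac{1+C}{2n}\Big).$$
The last bracket equals $(z-2)(z-C)$ for $n\ge3$, and $(z-\frac32)(z-\frac52)$ for $n=2$. In both cases it is nonpositive.

\emph{Case 5: $n=2$ and $1\le z\le\frac87$.} The function $Y_2$ is continuous and piecewise smooth. Away from the eigenvalues,
$$Y_2'(z)=4R_1-2zR_0=2j(z-2\Lambda_j),\qquad j:=R_0(z).$$
For $z>1$ we have $j\ge N/2$, so $\Lambda_j\ge\frac47$ by Lemma~\ref{lem:trace}. Hence $Y_2(z)\le Y_2(1)\le0$.

\emph{Case 6: $n=2$ and $\frac17\le\zeta\le\frac12$.} Here $Y_2(z)=\sum_i\psi(\mu_i)$ with $\psi(x)=(\zeta+x)_+(\zeta-2+3x)$. Let $\beta:=\frac43(1+\zeta)^2\le3$ and
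$$\Psi(x):=\psi(x)+\psi(-x)-\beta\Big(x^2-\frac14\Big).$$
On $[0,\zeta]$ we have $\psi(x)+\psi(-x)=2\zeta(\zeta-2)+6x^2$, so $\Psi$ is increasing there. On $[\zeta,1]$ the function $\Psi$ is convex. Moreover $\Psi(1)=0$ and
$$\Psi(\zeta)=\frac43\Big(\zeta-\frac12\Big)\Big(6\zeta-(1+\zeta)^2\Big(\zeta+\frac12\Big)\Big).$$
The last factor is concave in $\zeta$ and positive at $\zeta=\frac17$ and $\zeta=\frac12$, so $\Psi(\zeta)\le0$. Therefore $\Psi\le0$ on $[0,1]$. By \eqref{eq:sym} and Lemma~\ref{lem:trace}, $2Y_2(z)\le\beta\sum_i(\mu_i^2-\frac14)\le0$. This completes the proof of \eqref{eq:allz}.

\emph{Optimality.} Suppose the inequality holds on $\Z^n$ with some constant $C$. The cube $Q_L=\{1,\dots,L\}^n$ has the eigenvalues $1-p(\pi x/(L+1))$, $x\in Q_L$. As $L\to\infty$, their empirical distribution converges to the law of $1-p$, which has support $[0,2]$. Given $0<z\le2$, choose $k=k(L)$ with $\lambda_{k+1}\to z$. In the limit,
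$$\int(z-1+p)_+^2\le C\int(z-1+p)_+(1-p).$$
For $z=2$ this reads $1+\frac1{2n}\le C(1-\frac1{2n})$. Substituting $\theta=\sqrt{2nz}\,\xi$ and letting $z\to0$, we also obtain
$$\int_{|\xi|<1}(1-|\xi|^2)^2\,d\xi\le C\int_{|\xi|<1}(1-|\xi|^2)|\xi|^2\,d\xi,$$
which is $C\ge\frac4n$. Hence $C\ge C_n$.
\end{proof}

For $n\ge3$ we have $D_n<C_n$, so Yang's second inequality needs a separate argument.

\begin{proof}[Proof of Theorem~\ref{thm:Y2}]
Let $z=\lambda_{k+1}$. The inequality is trivial if $z=\lambda_1$. Otherwise, replacing $k$ by $R_0(z)$ does not increase $\Lambda_k$, so we may assume $k=R_0(z)$. For $n\le2$ the claim is the bound $R_1\le\rho zR_0$ of Lemma~\ref{lem:Riesz}. Let $n\ge3$ and $d:=\min\{n,4\}$, so that $D_n=4/d$.

\emph{Case 1: $z\le1$.} Put $s_i:=d\,t_i$ and $s_0:=\frac{4dz}{d+4}\le2$. For $1\le i\le k$ we have $s_i-4\lambda_i=(1+\frac4d)(s_i-s_0)$ and $4\lambda_i\le4-s_i$. We claim that
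\begin{equation}\label{eq:pt}
s_i^2-4\lambda_i\max\Big\{s_i,\frac49s_i^2\Big\}\ge s_0(s_i-4\lambda_i).
\end{equation}
If $s_i\le\frac94$, this says $(s_i-s_0)(s_i-4\lambda_i)\ge0$, which is true. If $s_i=\frac94+y$ with $y\ge0$, then $s_i-4\lambda_i\ge0$, so it suffices to prove \eqref{eq:pt} with $2$ in place of $s_0$. The difference of the two sides is then
\begin{align*}
s_i^2-2s_i-4\lambda_i\Big(\frac49s_i^2-2\Big)&\ge s_i^2-2s_i-(4-s_i)\Big(\frac49s_i^2-2\Big)\\
&=\frac19\Big(\frac98-\frac{27}4y+20y^2+4y^3\Big)>0 .
\end{align*}
Summing \eqref{eq:pt} and using \eqref{eq:lowY}, we get $\sum_{i\le k}(s_i-4\lambda_i)\le0$. This is $z\le(1+\frac4d)\Lambda_k$.

\emph{Case 2: $z=1+\zeta$ with $0<\zeta<1$.} Put $\bar\mu:=1-\Lambda_k$. We must show that
\begin{equation}\label{eq:goal}
\bar\mu\le\frac{4-3\zeta}7\quad(n=3),\qquad\bar\mu\le\frac{1-\zeta}2\quad(n\ge4).
\end{equation}
Let $q:=\sharp\{i:\mu_i\ge\zeta\}$ and $S:=\sum_{\mu_i\ge\zeta}\mu_i$. By \eqref{eq:sym}, $k=N-q\ge N/2$ and $\bar\mu=S/(N-q)$. Clearly $q\le S/\zeta$, and Lemma~\ref{lem:trace} gives $S\le\kappa_nN/2$ and $S\le N/(4n\zeta)$. Consequently
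\begin{equation}\label{eq:three}
\bar\mu\le\kappa_n,\qquad\bar\mu\le\frac{\kappa_n\zeta}{2\zeta-\kappa_n},\qquad\bar\mu\le\frac\zeta{4n\zeta^2-1},
\end{equation}
wherever the denominators are positive. These bounds are convex in $\zeta$, so on an interval it is enough to compare them with \eqref{eq:goal} at the endpoints.

For $n=3$, the first bound gives \eqref{eq:goal} for $\zeta\le\frac49$. The third bound covers $[\frac49,1]$, since $\frac{12}{37}\le\frac8{21}$ and $\frac1{11}\le\frac17$.

For $n\ge4$, the first bound covers $\zeta\le\frac13$. The second covers $[\frac13,\frac12]$, with equality at both ends. The third covers $[\frac12,\frac34]$, since $\frac16\le\frac14$ and $\frac3{32}\le\frac18$. It remains to treat $\epsilon:=1-\zeta\le\frac14$, where $q=\sharp\{i:\lambda_i\le\epsilon\}$. By \eqref{eq:case2} and Lemma~\ref{lem:Riesz}, $x^{-7/2}R_2(x)$ is nondecreasing on $(0,1]$. Also $R_2(1)=\frac12\sum_i\mu_i^2\le N/16$. Hence
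$$q\le\frac{R_2(2\epsilon)}{\epsilon^2}\le\frac{(2\epsilon)^{7/2}N}{16\epsilon^2}\le\frac38\epsilon N,\qquad\bar\mu\le\frac q{N-q}\le\frac{12}{29}\epsilon\le\frac\epsilon2 .$$
This proves \eqref{eq:goal}.

\emph{Optimality.} For $\Omega=Q_L$ and $k=N-1$ we have $\lambda_{k+1}\to2$ and $\Lambda_k\to1$ as $L\to\infty$. So $D_n$ cannot be replaced by a number less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HP}]
We may assume $z:=\lambda_{k+1}>\lambda_k$. Jensen's inequality and Theorem~\ref{thm:Y2} give
$$\frac1k\sum_{i=1}^k\frac{\lambda_i}{z-\lambda_i}\ge\frac{\Lambda_k}{z-\Lambda_k}\ge\frac1{D_n} .$$
For optimality, let $\Omega$ consist of $Q_L$, $L\ge2$, and $m$ isolated points, each of which contributes the eigenvalue $1$. The largest eigenvalue $\lambda_N=1+\cos\frac\pi{L+1}$ is simple. For $k=N-1$ the left side above tends to $1/\cos\frac\pi{L+1}$ as $m\to\infty$, and this tends to $1$ as $L\to\infty$.
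\end{proof}

\section{Applications}\label{s:app}

We first determine the best constant in the Payne-P\'olya-Weinberger inequality to leading order.

\begin{proof}[Proof of Corollary~\ref{coro:Pn}]
The lower bound is \eqref{eq:star}. Put $r:=2/\sqrt{2n+7}<\frac12$, so that the claimed upper bound is $\frac1{nr(1-r)}$. By Theorem~\ref{thm:PPW}, the ratio $(\lambda_{k+1}-\lambda_k)/\Lambda_k$ is at most
$$\frac4n\ \text{ if }\Lambda_k\le\frac12,\qquad\frac1{n\Lambda_k(1-\Lambda_k)}\ \text{ if }\frac12\le\Lambda_k\le1-r,\qquad\frac1{nr\Lambda_k}\ \text{ if }\Lambda_k\ge1-r .$$
Each of these is at most $\frac1{nr(1-r)}$.
\end{proof}

The ratio bound follows from \eqref{eq:allz} by the Riesz mean argument of \cite{HH}.

\begin{proof}[Proof of Corollary~\ref{coro:ratio}]
Let $C=C_n$, $\rho=\frac C{1+C}$, $z=\lambda_{k+1}$ and $z_0=(1+C)\lambda_1$. We may assume $z_0<z$. Note that $R_2(z_0)\ge(z_0-\lambda_1)^2=(\rho z_0)^2$. By \eqref{eq:allz} and Lemma~\ref{lem:Riesz},
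$$k\ge R_0(z)\ge\frac{R_2(z)}{(\rho z)^2}\ge\frac{R_2(z_0)}{(\rho z_0)^2}\Big(\frac z{z_0}\Big)^{2/C}\ge\Big(\frac z{z_0}\Big)^{2/C}.\qedhere$$
\end{proof}

Finally, the weighted inequality \eqref{eq:HLS2} of \cite{HLS} can itself be sharpened. This is useful in high dimensions, where \eqref{Y1} is false.

\begin{coro}
Let $\Omega\subset\Z^n$ be finite and $1\le k\le N-1$. Then
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2(1-\lambda_i)\le\frac1n\min\Big\{\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i(4-2\lambda_i),\ \sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\Big\}.$$
\end{coro}

\begin{proof}
Use pair (a) with $z=\lambda_{k+1}$. The second bound is Proposition~\ref{prop:cut}. For the first, take $K=\sin$ in \eqref{eq:K} and average over $\alpha$. By Jensen's inequality,
$$\frac1n\sum_\alpha\langle\sin^2\theta_\alpha\rangle_i\le1-\mu_i^2=\lambda_i(2-\lambda_i),$$
which gives the claim.
\end{proof}

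\end{document}
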